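\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mul}{\operatorname{mul}}
\newcommand{\HF}{HF^{+}}

\begin{document}
\title{Recognizing L-spaces is coNP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bitwist construction of Cannon, Floyd and Parry associates a closed
3-manifold to a cell structure on a disk whose edges carry multipliers of
either sign. By a theorem of Agol, this manifold is a Heegaard Floer L-space
whenever all of the multipliers are positive.

We use small negative multipliers, in a slight extension of the associated
surgery diagrams, to encode Boolean formulas. We prove that it is coNP-hard to
decide whether a triangulated closed 3-manifold is an L-space, even if the
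manifold is known to be a hyperbolic rational homology sphere. The proof turns
the L-space condition for these manifolds into a condition on the weights of
the connected subgraphs of a planar graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rational homology 3-sphere $Y$ is an L-space if its Heegaard Floer homology
is as small as possible, that is, if
$\dim\widehat{HF}(Y)=|H_1(Y;\bZ)|$. The notion is due to Ozsv\'ath and Szab\'o
\cite{OSlens}. The L-space conjecture \cite{BGW,J} predicts that an irreducible
rational homology sphere fails to be an L-space exactly when it has a
coorientable taut foliation, and exactly when its fundamental group is
left-orderable. Much work has therefore gone into telling which manifolds are
L-spaces. The algorithm of Sarkar and Wang \cite{SW} shows that the question is
decidable. There are explicit criteria for Seifert fibered spaces \cite{LS},
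for definite plumbings \cite{N1,N2}, for graph manifolds \cite{HRRW}, and for
the fillings of a manifold with one torus boundary component which has two
L-space fillings \cite{RR}. Surgeries on two-bridge links are treated in
\cite{SZ}, and Dunfield \cite{D} settled the question for more than 300,000
hyperbolic manifolds.

These results leave open whether L-spaces can be recognized efficiently in
general. Other problems about 3-manifolds are known to be NP-hard, among them
knot genus \cite{AHT} and Heegaard genus \cite{BDS}. Khovanov homology is hard
to compute because its Euler characteristic already is; see \cite{KS}. That
argument is not available here, since the Euler characteristic of
$\widehat{HF}(Y)$ is $|H_1(Y;\bZ)|$. We know of no earlier complexity lower
bound for recognizing L-spaces. In this paper we show that the problem is
coNP-hard, and that it remains so for hyperbolic rational homology spheres.

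Our manifolds come from the bitwist construction of Cannon, Floyd and Parry
\cite{CFP}. For a reflection face-pairing, which is determined by a cell
structure on a disk, they give the following surgery description. There is a
$0$-framed unknot for every face. For every interior edge there is an unknot
which links the unknots of the two adjacent faces, and for every boundary edge
there is a meridian of the unknot of the adjacent face. The component of an
edge $e$ has framing $-1/\mul(e)$, where $\mul(e)$ is the multiplier of $e$.
The main new feature of \cite{CFP} is that multipliers may be negative, and it
is also shown there how to achieve the effect of rational multipliers. We make
one change, which is to allow meridians on every face and not just on the faces
along the boundary. The resulting links are the flat augmented chainmail links
of Agol \cite{Ag}, with meridians added. Agol proved that when the multipliers
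are positive integers, the manifold is an L-space.

We let some of the multipliers be negative and very small. Each of these has
little effect on the linking form, but it counts as a full unit against the
L-space condition. Large positive multipliers count in the other direction.
The units can be gathered along any connected set of faces, and the search for
the best connected set is hard. Section~\ref{sec:example} shows how the units
add up in a small example. In Section~\ref{sec:const} we define the manifolds
in terms of the dual planar graph. In Section~\ref{sec:floer} we show that the
manifold is an L-space if no connected set of vertices gathers two units, and
we prove a converse under hypotheses which hold in our application. In
Section~\ref{sec:formulas} we encode satisfiability as the existence of such a
set. Section~\ref{sec:main} contains the proof that the manifolds are
hyperbolic and the main result, Theorem~\ref{thm:main}.

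Several of the techniques are borrowed. Induction by deleting and contracting
edges is the method of \cite{OSdouble} and \cite{Ag}. The use of the mod 2
grading to break an exact triangle into a short exact sequence comes from
\cite{OSplumb}. The proof of hyperbolicity follows the strategy of \cite{FP}.
What is new is the criterion in terms of connected sets, and the reduction
which is built on it.

\section{A preliminary example}\label{sec:example}

Let $G$ be a path with three vertices, and let $n$ be a positive integer. We
give the middle vertex the multiplier $n-\frac17$, the end vertices the
multipliers $-\frac14$ and $-\frac15$, and both edges the multiplier
$\frac12$. With integer framings, the corresponding link is a chain of seven
unknots framed by
\[
4,\quad 0,\quad -2,\quad n,\quad -2,\quad 0,\quad 5,
\]
together with a meridian of the middle component framed by $7$. The components
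framed by $0$, $n$ and $0$ belong to the vertices, and those framed by $-2$
belong to the edges.

Two slam-dunks at the left end of the chain replace the framings $4,0,-2$ by
the single framing $2$. Two more at the right end replace $5,0,-2$ by $3$. We
are left with an $n$-framed unknot which has three meridians, framed by $2$,
$3$ and $7$. For $n=1$ the manifold is the Brieskorn sphere $\Sigma(2,3,7)$
with reversed orientation, and this is not an L-space. For $n\ge2$ the manifold
is an L-space by Lemma~\ref{lem:star} below.

One can predict this from the graph. Each vertex component of the original
link has one meridian at the vertex, framed by $4$, $7$ or $5$. We score each
vertex by the number of these meridians minus the framing of the vertex
component. The scores are $1$, $1-n$ and $1$. The manifold fails to be an
L-space exactly when some connected set of vertices has total score at least
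$2$. In a tree one can find the best connected set by pruning leaves. Our task
is to prove that the same rule applies to suitable graphs with many cycles.

\section{The weighted graph construction}\label{sec:const}

A \textbf{weighted graph} is a finite graph $G$ embedded in $S^2$, possibly
with loops and multiple edges, together with the following data. Every edge
$e$ has a positive integer $r(e)$. Every vertex $v$ has a nonnegative integer
$n(v)$ and a finite list of integers, each at least $2$, called the
\textbf{legs} at $v$. The \textbf{multipliers} are
\[
\mul(e)=\frac1{r(e)},\qquad
\mul(v)=n(v)-\sum_{a\text{ a leg at }v}\frac1a .
\]

We associate to $G$ a framed link $L(G)$ in $S^3$. Regard $S^2$ as the middle
level of a collar $S^2\times[-2,2]\subseteq S^3$. Choose disjoint small disks
$D_v\subseteq S^2$ centered at the vertices. The \textbf{vertex component}
$C_v$ is $\partial D_v$, with framing $n(v)$. Shorten each edge $e$ slightly at
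both ends, to an arc $e'$ whose endpoints still lie in the interiors of the
disks. The \textbf{edge component} $C_e$ is the boundary of the disk
$e'\times[-1,1]$, with framing $-r(e)$. For each leg $a$ at $v$ we add a small
meridian of $C_v$ with framing $a$. We denote by $M(G)$ the oriented manifold
obtained by surgery on $L(G)$.

Define a quadratic form in variables $x_v$ indexed by the vertices by
\[
Q_G(x)=\sum_v\mul(v)\,x_v^2+\sum_{e=uv}\mul(e)\,(x_u-x_v)^2 .
\]
We use the same symbol for its symmetric matrix. The meridians and edge
components span a diagonal block of the linking matrix $\Lambda(G)$ of $L(G)$,
and the Schur complement of this block is $Q_G$. Hence
\begin{equation}\label{eq:det}
\det\Lambda(G)=\prod_{\text{legs }a}a\cdot\prod_{e}\bigl(-r(e)\bigr)\cdot\det Q_G .
\end{equation}

The \textbf{excess} $p(v)$ of a vertex $v$ is the number of legs at $v$ minus
$n(v)$. For a set $S$ of vertices, $p(S)$ and $n(S)$ denote the sums over $S$.
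We call $S$ \textbf{connected} if it is nonempty and induces a connected
subgraph. We call $S$ \textbf{critical} if it is connected and $p(S)\ge2$.

A vertex $v$ is \textbf{negative} if $n(v)=0$ and \textbf{positive} otherwise.
We say that $G$ is \textbf{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(i)] Every negative vertex has exactly one leg and meets at least one
edge, and all of its edges lead to positive vertices.
\item[(ii)] There is a positive integer $R$, with $r(e)\le R$ for all $e$, which
has this property: after $R$ is subtracted from every leg at a negative vertex,
all legs of $G$ are positive and the sum of their reciprocals is less than $1$.
\end{enumerate}

\begin{lemma}\label{lem:definite}
If $G$ is admissible, then $Q_G$ is positive definite, and $M(G)$ is a rational
homology sphere.
\end{lemma}
\begin{proof}
For each negative vertex $z$, choose an edge $e$ from $z$ to a positive vertex
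$u$. By (i), different negative vertices give different edges. Let $a$ be the
leg at $z$ and let $r=r(e)$, so that $a>R\ge r$. Then
\[
-\frac{x_z^2}{a}+\frac{(x_z-x_u)^2}{r}
=\Bigl(\frac1r-\frac1a\Bigr)\Bigl(x_z-\frac{a\,x_u}{a-r}\Bigr)^2-\frac{x_u^2}{a-r}.
\]
We substitute this in $Q_G$ for every $z$, and we discard the nonnegative terms
of the edges which were not chosen. What remains is a positive multiple of a
square for each negative vertex, plus a term $c_ux_u^2$ for each positive
vertex $u$. Here $c_u>n(u)-1\ge0$ by (ii). The remaining form is thus positive
definite, and so is $Q_G$. The last assertion follows from \eqref{eq:det}.
\end{proof}

We next describe how to simplify $G$ at an edge $e$. As usual, $G-e$ is the
result of deleting $e$. If $e$ is not a loop, then $G/e$ is the result of
contracting it. The merged vertex gets the sum of the two values of $n$ and all
of the legs of the two endpoints.

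Suppose that $G$ is admissible. We call $e$ \textbf{terminal} if it is the only
edge at some negative vertex. We call $e$ \textbf{ordinary} if it is neither a
loop nor terminal. The \textbf{reduction} $G_e$ is defined as follows.
\begin{itemize}
\item If $e$ is a loop, then $G_e=G-e$.
\item If $e$ is terminal, and $a$ is the leg at its negative endpoint, then
$G_e$ is $G/e$ with that leg replaced by $a-r(e)$.
\item If $e$ is ordinary and $r(e)\ge2$, then $G_e$ is $G$ with $r(e)$ lowered
by $1$.
\item If $e$ is ordinary and $r(e)=1$, then $G_e=G/e$.
\end{itemize}

\begin{lemma}\label{lem:moves}
Let $e$ be an edge of an admissible graph $G$. Then $G_e$ is admissible, and if
$e$ is ordinary, then so is $G-e$. In each of these graphs the sum of the
numbers $r$ is smaller than in $G$, and the preimage in $G$ of a connected set
is a connected set with the same excess. Moreover:
\begin{enumerate}
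\item If $e$ is a loop, then $M(G)$ is the connected sum of $M(G_e)$ with a
lens space or $S^3$.
\item If $e$ is terminal, then $M(G)\cong M(G_e)$.
\item If $e$ is ordinary, then raising the framing of $C_e$ by $1$ gives a
surgery description of $M(G_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (i), every edge has a positive endpoint, so a merged vertex is positive.
Deleting a loop or an ordinary edge does not isolate a negative vertex. So (i)
is preserved. Condition (ii) is preserved with the same $R$. Indeed, the only
change in the numbers which occur in (ii) is that one number $a-R$ may be
replaced by $a$ or by $a-r(e)$. In particular $a-r(e)\ge a-R\ge2$, so this is
a legitimate leg. The statements about the sum of the numbers $r$ and about
connected sets are immediate from the definitions.

Suppose that $e$ is a loop at $v$, so that its closure is a simple closed curve
$\kappa\subseteq S^2$. Cap off the annulus $\kappa\times[-2,2]$ with disks in
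the levels $S^2\times\{\pm2\}$. The resulting sphere contains $C_e$. It meets
the rest of the link in just two points of $C_v$, and both lie in
$e'\times[-1,1]$. The other disk which $C_e$ bounds in this sphere therefore
misses the rest of the link. So $C_e$ is a split unknot with nonzero framing,
which gives (1).

Suppose that $e$ is terminal, with negative endpoint $z$ and other endpoint
$u$. A slam-dunk \cite[Section 5.3]{GS} removes the meridian of $C_z$ and
changes the framing of $C_z$ to $-1/a$. Now $C_z$ is a meridian of $C_e$. A
second slam-dunk removes it and changes the framing of $C_e$ to $a-r(e)$. What
is left of $C_e$ is a meridian of $C_u$. This gives (2).

Statement (3) is a tautology unless $r(e)=1$, in which case the new framing of
$C_e$ is $0$. Let $u$ and $v$ be the endpoints of $e$. Slide $C_u$ over $C_v$
along a band which follows $e$. Then $C_e$ becomes a $0$-framed meridian of
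$C_v$, so these two components cancel. The new $C_u$ has framing $n(u)+n(v)$,
and it is the boundary of the union of $D_u$, $D_v$ and a strip along $e$. The
resulting link is $L(G/e)$. The same move is used in \cite[Section 3]{Ag}.
\end{proof}

\section{Floer homology for weighted graphs}\label{sec:floer}

In this section we relate critical sets to L-spaces. After recalling what we
need from Heegaard Floer theory, we treat graphs with one vertex. We then use
induction to show that a graph without critical sets gives an L-space, and
finally we show that a critical set can be detected.

\subsection{Heegaard Floer preliminaries}

Coefficients are in $\bF=\bZ/2\bZ$. For a rational homology sphere $Y$, the
group $\HF(Y)$ is a $\bZ/2\bZ$-graded $\bF[U]$-module, and $Y$ is an L-space if
and only if $U$ acts surjectively on it. We call $Y$ \textbf{even} if $\HF(Y)$
is supported in even grading. This property depends on the orientation of $Y$.
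Every L-space is even, and lens spaces are L-spaces.

If $Y'$ is an L-space, then by the K\"unneth formula \cite{OSprop} the graded
module $\HF(Y\#Y')$ is a direct sum of copies of $\HF(Y)$. So taking a
connected sum with an L-space affects neither evenness nor the property of
being an L-space.

Let $K$ be a framed knot in a rational homology sphere $Y$. Let $Y_0$ be the
result of surgery on $K$, and let $Y_1$ be the result of surgery with the
framing raised by $1$. There is an exact triangle of $\bF[U]$-modules
\begin{equation}\label{eq:triangle}
\HF(Y)\longrightarrow\HF(Y_0)\longrightarrow\HF(Y_1)\longrightarrow\HF(Y),
\end{equation}
whose maps are induced by 2-handle cobordisms
\cite[Theorem 9.12]{OSprop}, \cite{OSfour}. The map induced by a 2-handle
cobordism between rational homology spheres preserves the mod 2 grading if the
cobordism is negative definite, and reverses it if the cobordism is positive
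definite.

Let $\theta$ be the rational self-linking number of the framed knot $K$. If $Y$
is given by surgery on a link with linking matrix $\Lambda$, and $\Lambda'$ is
the linking matrix of this link together with $K$, then
$\theta=\det\Lambda'/\det\Lambda$. If $\theta\ne0,-1$, then $Y_0$ and $Y_1$ are
rational homology spheres, and the intersection forms of the three cobordisms
in \eqref{eq:triangle} have the signs of
\[
\theta,\qquad -\frac{\theta+1}{\theta},\qquad -(\theta+1),
\]
in this order. The following consequence is the form in which we use the
triangle; compare \cite[Section 2]{OSplumb}.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item Suppose that $\theta<-1$ and that $Y$ and $Y_1$ are even. Then $Y_0$ is
even. If $Y$ and $Y_1$ are L-spaces, then so is $Y_0$. If $Y_0$ is an L-space,
then so is $Y_1$.
\item Suppose that $\theta>0$ and that $Y$ and $Y_0$ are even. If $Y_1$ is an
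L-space, then so is $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the first two maps of \eqref{eq:triangle} preserve the grading and
the third reverses it. The third map is then zero, since its source and target
are both even. So there is a grading-preserving short exact sequence
\[
0\longrightarrow\HF(Y)\longrightarrow\HF(Y_0)\longrightarrow\HF(Y_1)\longrightarrow0 .
\]
If $U$ is surjective on the two outer terms, then it is surjective on the
middle term. If it is surjective on the middle term, then it is surjective on
the quotient. This gives (1). In case (2) the first map reverses the grading,
and so it is zero. Hence $\HF(Y)$ is a quotient of $\HF(Y_1)$.
\end{proof}

\subsection{Stars}

Let $\Gamma$ be a tree with positive integer vertex weights whose plumbing is
positive definite, and let $Y$ be the boundary of the plumbing. Thus $Y$ is the
boundary of the negative definite plumbing with the opposite weights, with its
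orientation reversed. We use three published results.

First, $Y$ is even if at most one vertex of $\Gamma$ has weight less than its
valence \cite[Theorem 1.2 and Corollary 1.4]{OSplumb}. Second, $Y$ is an
L-space if and only if the negative definite plumbing graph is rational
\cite{N1,N2}. Third, rationality is decided by Laufer's algorithm \cite{La},
which runs as follows. Let $E_v$ be the vertex classes of the negative definite
plumbing, with $E_u\cdot E_v=1$ for adjacent vertices, and start with
$Z=\sum_vE_v$. As long as there is a vertex $v$ with $Z\cdot E_v>0$, choose one
and replace $Z$ by $Z+E_v$. The graph is rational if and only if
$Z\cdot E_v=1$ at each of these steps.

\begin{lemma}\label{lem:star}
Let $Y$ be obtained by surgery on an unknot with integer framing $n$ and on
meridians of it with integer framings $a_1,\dots,a_\ell$ and $-r_1,\dots,-r_k$.
Suppose that all $a_i$ and $r_j$ are at least $2$ and that $n>\sum1/a_i$. Then
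$Y$ is an even rational homology sphere. If $\ell-n\ge2$, then $Y$ is not an
L-space. If $k=0$ and $\ell-n\le1$, then $Y$ is an L-space.
\end{lemma}
\begin{proof}
A Rolfsen twist about the meridian framed by $-r_j$ changes its framing to
$r_j/(r_j-1)$ and adds $1$ to the central framing. Reverse slam-dunks replace
this meridian by a chain of $r_j-1$ unknots framed by $2$. So $Y$ is the
boundary of a star-shaped plumbing. Its center has weight $n+k$ and valence
$\ell+k$, and all other weights are at least $2$. The plumbing is positive
definite because $n-\sum1/a_i+\sum1/r_j>0$. Only the center can have weight
less than its valence, so $Y$ is even.

Let $E_0$ be the central class. For the initial cycle $Z$ we have
$Z\cdot E_0=\ell-n$, and $Z\cdot E_v\le0$ for all other vertices. If
$\ell-n\ge2$, then the graph is not rational. If $\ell-n\le0$, then the
algorithm stops at once. If $k=0$ and $\ell-n=1$, then we take one step. The
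cycle $Z+E_0$ has product $1-n\le0$ with $E_0$ and product $2-a_i\le0$ with the
$i$th leaf, so the algorithm stops there. In the last two cases the graph is
rational.
\end{proof}

\subsection{Graphs with few critical sets}

\begin{thm}\label{thm:even}
Let $G$ be an admissible graph which does not have two disjoint critical sets.
Then $M(G)$ is even. If $G$ has no critical set, then $M(G)$ is an L-space.
\end{thm}
\begin{proof}
We induct on $\sum_er(e)$. Suppose that $G$ has no edges. Then every vertex is
positive by (i), and $M(G)$ is the connected sum of one manifold for each
vertex. By (ii), Lemma~\ref{lem:star} applies to each summand, with $k=0$.
Every summand is even, and the summand of $v$ is an L-space unless $\{v\}$ is
critical. At most one vertex is critical, so both assertions hold.

Now let $e$ be an edge of $G$. By Lemma~\ref{lem:moves}, the graph $G_e$
satisfies the hypothesis of the theorem, and it has no critical set if $G$ has
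none. The same is true of $G-e$ if $e$ is ordinary. So the theorem holds for
these graphs by induction. If $e$ is a loop or is terminal, then we are done by
statements (1) and (2) of Lemma~\ref{lem:moves}.

Suppose that $e=uv$ is ordinary. We view $C_e$ as a framed knot in $Y=M(G-e)$.
Then $Y_0=M(G)$, and $Y_1=M(G_e)$ by statement (3) of Lemma~\ref{lem:moves}.
The form $Q_{G-e}$ is positive definite, and $Q_G$ is obtained from it by
adding the nonzero form $(x_u-x_v)^2/r(e)$. Hence $\det Q_G>\det Q_{G-e}>0$,
and \eqref{eq:det} gives
\begin{equation}\label{eq:theta}
\theta=-r(e)\,\frac{\det Q_G}{\det Q_{G-e}}<-1 .
\end{equation}
Both assertions now follow from statement (1) of Lemma~\ref{lem:short}.
\end{proof}

\subsection{Detecting a critical set}

\begin{thm}\label{thm:detect}
Let $G$ be an admissible graph which does not have two disjoint critical sets.
Suppose that the vertex set of $G$ is the disjoint union of connected sets $S$
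and $W$ such that
\[
p(S)\ge2,\qquad p(W)\le0,\qquad n(W)\ge2,
\]
and such that $r(e)\ge2$ for every edge $e$ between $S$ and $W$. Then $M(G)$ is
not an L-space.
\end{thm}
\begin{proof}
Assume that $M(G)$ is an L-space. We first reduce to the case of two vertices.

Let $e$ be an edge with both endpoints in $S$ or both endpoints in $W$. We
claim that $M(G_e)$ is an L-space. If $e$ is a loop or is terminal, this
follows from Lemma~\ref{lem:moves}. If $e$ is ordinary, then $M(G-e)$ and
$M(G_e)$ are even by Theorem~\ref{thm:even}. The claim then follows from
\eqref{eq:theta} and the last assertion of statement (1) of
Lemma~\ref{lem:short}.

The graph $G_e$ satisfies all hypotheses of the theorem with respect to the
images of $S$ and $W$. Indeed, a reduction deletes no edge other than a loop,
so the images are connected. It changes neither the sums $p$ and $n$ over these
sets nor the edges between them. We repeat this step as long as possible. Since
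$\sum_er(e)$ decreases, we reach a graph in which $S=\{s\}$, $W=\{w\}$, and
every edge joins $s$ to $w$. We continue to call this graph $G$. The vertex $s$
has at least two legs, so it is positive by (i).

Let $G^-$ be obtained from $G$ by lowering $n(w)$ by $1$. Since $n(w)\ge2$,
this graph is admissible. The excess of $w$ in $G^-$ is at most $1$, so every
critical set of $G^-$ contains $s$. By Theorem~\ref{thm:even}, the manifold
$M(G^-)$ is even.

Let $Y$ be obtained by surgery on the link $L(G)$ with $C_w$ deleted. In this
link the meridians of $C_w$ are split unknots, and every edge component $C_e$
is a meridian of $C_s$ with framing $-r(e)\le-2$. So $Y$ is the connected sum
of lens spaces and one manifold as in Lemma~\ref{lem:star}. For that manifold
$\ell-n=p(s)\ge2$, and the inequality $n>\sum1/a_i$ holds by (ii). Hence $Y$ is
even and is not an L-space.

Now view $C_w$, with framing $n(w)-1$, as a framed knot in $Y$. Then
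$Y_0=M(G^-)$ and $Y_1=M(G)$. Taking Schur complements as in \eqref{eq:det}, we
find that $\theta$ is $\det Q_{G^-}$ divided by the diagonal entry of $Q_{G^-}$
at $s$. So $\theta>0$ by Lemma~\ref{lem:definite}. Statement (2) of
Lemma~\ref{lem:short} shows that $Y$ is an L-space, which is a contradiction.
\end{proof}

\section{Realizing formulas as weighted graphs}\label{sec:formulas}

Finding a connected subgraph of maximal weight is a version of the Steiner tree
problem. The usual proofs of its hardness use large rewards and a large target.
In our setting the target is $2$, so we need a reduction in which no partial
solution ever has weight more than $1$.

We start from \textbf{planar monotone rectilinear 3-SAT}. An instance is a
formula $\Phi$ in conjunctive normal form, with variables $x_1,\dots,x_m$,
together with a drawing. Every clause has at most three literals, and these are
either all unnegated or all negated. In the drawing, the variables are disjoint
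segments in order along a horizontal line. The clauses with unnegated literals
are horizontal segments above the line, and the other clauses are horizontal
segments below it. Each clause is joined to its variables by vertical segments,
and there are no crossings. De Berg and Khosravi \cite{BK}, building on
Lichtenstein \cite{Li}, proved that satisfiability of such formulas is
NP-complete. By repeating literals, we write every clause as
$y_1\vee y_2\vee y_3$, with the literals listed from left to right. We count
occurrences of literals with these repetitions.

We define a plane graph $H$ and an integer function $p$ on its vertices. Place
vertices $b_0,\dots,b_m$ on the horizontal line, with the variable $x_i$
between $b_{i-1}$ and $b_i$. Replace this variable by two \textbf{literal
vertices}, $x_i$ above the line and $\bar x_i$ below it, and join each of them
to both $b_{i-1}$ and $b_i$. Replace the segment of each clause
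$y_1\vee y_2\vee y_3$ by a \textbf{clause path} with five vertices
\[
t_1,\quad c_1,\quad t_2,\quad c_2,\quad t_3 ,
\]
in this order. Join $y_1$ to $t_1$, join $y_2$ to both $c_1$ and $c_2$, and
join $y_3$ to $t_3$. We say that these edges belong to the \textbf{positions}
$1$, $2$ and $3$ of the clause, respectively. They can be drawn along the
vertical segments, so $H$ is a connected simple plane graph. We set
\[
p(b_0)=p(b_m)=1,\qquad p(b_i)=0\ \ (0<i<m),\qquad p(t_j)=1,\qquad p(c_j)=-1 .
\]
For a literal vertex $y$, we let $-p(y)$ be the number of occurrences of $y$ in
$\Phi$.

Next we enlarge $H$ to a triangulation of $S^2$. In each face of $H$ we place
one new vertex for every side, joined to the two ends of that side, and one new
vertex for every corner, joined to the vertex at that corner. We join these new
vertices in a cycle, and we join all of them to one more new vertex inside the
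cycle. The result is the 1-skeleton $G_\Phi$ of a simplicial triangulation of
$S^2$, and $H$ is an induced subgraph of it. We call the new vertices
\textbf{fillers}. Let $k\ge2$ be the number of vertices of $H$ with $p=1$, and
set $p=-k$ on every filler. Then $p(S)\le0$ whenever $S$ contains a filler.

Finally we make $G_\Phi$ a weighted graph. Let $V$ be its vertex set, and let
$N=|V|+51$. Every edge gets $r(e)=50$. Every vertex $v$ gets a single leg $N$
and the value $n(v)=1-p(v)$, so that its excess is $p(v)$. The negative
vertices are $b_0$, $b_m$ and the vertices $t_j$, and each of them has
multiplier $-1/N$. No two of them are adjacent, so (i) holds. Condition (ii)
holds with $R=50$, because $|V|/(N-50)<1$. Thus $G_\Phi$ is admissible.

\begin{thm}\label{thm:formula}
\begin{enumerate}
\item Every critical set of $G_\Phi$ contains $b_0$. If there is a critical
set, then $\Phi$ is satisfiable.
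\item If $\Phi$ is satisfiable, then $V$ is the disjoint union of connected
sets $S$ and $W$ with $p(S)=2$, $p(W)\le0$ and $n(W)\ge2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S$ be a critical set. It contains no filler, so it is connected in $H$. If
it contained no literal vertex, then it would be a single vertex $b_i$ or a
subpath of a clause path, and its excess would be at most $1$. So $S$ contains
a literal vertex.

Fix a clause $K$. Let $J_K\subseteq\{1,2,3\}$ be the set of positions whose
literal vertices lie in $S$. Let $w_K$ be the excess of the intersection of $S$
with the clause path of $K$. We call the components of this intersection
\textbf{pieces}. Since $S$ is connected, every piece meets an edge which
belongs to a position in $J_K$. In particular $\{t_2\}$ is not a piece. We have
\begin{equation}\label{eq:excess}
p(S)=|S\cap\{b_0,b_m\}|+\sum_K\bigl(w_K-|J_K|\bigr).
\end{equation}

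We claim that $w_K\le|J_K|$. We also claim that if equality holds, then
$|J_K|\le2$ and no piece is adjacent to two different literal vertices of $S$.
A piece has excess $1$ if both of its ends are among the $t_j$, and otherwise
its excess is at most $0$. There are at most two pieces of excess $1$. If there
are two, then they are the only pieces, and they form one of the following
pairs. The right column lists the positions whose edges they meet.
\[
\begin{array}{lcl}
\{t_1\},\ \{t_3\} &\qquad& \{1\},\ \{3\}\\[2pt]
\{t_1\},\ \{t_2,c_2,t_3\} && \{1\},\ \{2,3\}\\[2pt]
\{t_1,c_1,t_2\},\ \{t_3\} && \{1,2\},\ \{3\}
\end{array}
\]
In each row the two sets of positions are disjoint, and both must meet $J_K$.
So in this case $w_K=2\le|J_K|$, and if $|J_K|=2$, then each piece meets just
one position of $J_K$. If there is at most one piece of excess $1$, then
$w_K\le1$, and $w_K=1$ forces $J_K\ne\emptyset$. So again $w_K\le|J_K|$, and
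equality implies $|J_K|\le1$. This establishes both claims.

Since $p(S)\ge2$, equation \eqref{eq:excess} now shows that $S$ contains $b_0$
and $b_m$, and that $w_K=|J_K|$ for every $K$. Take a simple path in $S$ from
$b_0$ to $b_m$. By the second claim it avoids the clause paths. So for every
$i$ it passes through $x_i$ or $\bar x_i$. We make the literals on this path
false and their negations true. Every clause has a position outside $J_K$. The
literal in that position is not in $S$, so it is not on the path, and hence it
is true. This proves (1).

For (2), fix a satisfying assignment. We put in $S$ all of the vertices $b_i$
and all of the false literals. These induce a path. For each clause $K$, let
$J_K$ be the set of positions of its false literals, so that $|J_K|\le2$. We
add to $S$ the following vertices of its clause path:
\begin{itemize}
\item the vertex $t_1$ if $1\in J_K$, and the vertex $t_3$ if $3\in J_K$;
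\item the vertices $t_2,c_2,t_3$ if $2\in J_K$ and $3\notin J_K$;
\item the vertices $t_1,c_1,t_2$ if $J_K=\{2,3\}$.
\end{itemize}
This adds $|J_K|$ pieces. Each has excess $1$ and is joined to the rest of $S$
by exactly one edge. So $S$ induces a tree, and $p(S)=2$ by \eqref{eq:excess}.

Let $W=V\setminus S$. The tree induced by $S$ is a full subcomplex of the
triangulation. Its complement in $S^2$ is connected, and this complement
deformation retracts to the full subcomplex spanned by $W$. Hence $W$ is
connected. Since $W$ contains a filler, $p(W)\le0$ and $n(W)\ge k+1\ge2$.
\end{proof}

\section{The complexity of recognizing L-spaces}\label{sec:main}

We write $M_\Phi$ for $M(G_\Phi)$. The constant $50$ was chosen for the sake of
the next lemma. Everything else would work with $r(e)=2$.

\begin{lemma}\label{lem:hyperbolic}
The manifold $M_\Phi$ is hyperbolic.
\end{lemma}
\begin{proof}
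Every vertex has one leg, which we remove by a slam-dunk. So $M_\Phi$ is a Dehn
filling of the exterior $X$ of the link formed by the components $C_v$ and
$C_e$. The slope on $C_v$ is $n(v)-1/N$, and the slope on $C_e$ is $-50$.

This link is a flat fully augmented link. We use the following fact from
\cite[Section 2]{P}. Take a simplicial triangulation of $S^2$ in which some
edges are marked so that every triangle has exactly one marked edge. Then the
fully augmented link which has this triangulation as its nerve, and whose
crossing circles correspond to the marked edges, is hyperbolic. The nerve of
our link is obtained from $G_\Phi$ by coning off every face, and the marked
edges are those of $G_\Phi$. This triangulation is simplicial. Hence the
interior of $X$ is hyperbolic.

Choose the horoball neighborhood of each cusp so that the shortest essential
curve on its boundary torus has length $1$. By Shimizu's lemma these
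neighborhoods are embedded and have disjoint interiors. Each boundary torus has
area at least $\sqrt3/2$.

For an edge $e=uv$, the disk $e'\times[-1,1]$ gives a thrice-punctured sphere
in $X$. Its boundary slopes are the longitude of $C_e$ and the meridians of
$C_u$ and $C_v$. It is incompressible, and so it is isotopic to a totally
geodesic surface of area $2\pi$ \cite{Ad}. The area of an end of this surface
in a cusp neighborhood equals the length of the corresponding slope. So the
longitude of every $C_e$ and the meridian of every $C_v$ have length at most
$2\pi$.

The filling slope on $C_e$ has intersection number $50$ with the longitude. The
filling slope on $C_v$ has intersection number $N>50$ with the meridian. On a
flat torus, the product of the lengths of two slopes is at least their
intersection number times the area. Hence every filling slope has length at
least
\[
50\cdot\frac{\sqrt3}{2}\cdot\frac1{2\pi}>2\pi .
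\]
By the $2\pi$-theorem of Gromov and Thurston \cite{BH}, the manifold $M_\Phi$
has a metric of negative curvature. By geometrization it is hyperbolic.
\end{proof}

\begin{thm}\label{thm:main}
There is a polynomial-time algorithm which takes an instance $\Phi$ of planar
monotone rectilinear 3-SAT and returns a triangulation of a closed hyperbolic
rational homology sphere $M_\Phi$ such that $M_\Phi$ is an L-space if and only
if $\Phi$ is unsatisfiable. Hence it is coNP-hard to decide whether a
triangulated closed orientable 3-manifold is an L-space, even among hyperbolic
rational homology spheres.
\end{thm}
\begin{proof}
The graph $G_\Phi$ is admissible, so $M_\Phi$ is a rational homology sphere by
Lemma~\ref{lem:definite}. It is hyperbolic by Lemma~\ref{lem:hyperbolic}.

If $\Phi$ is unsatisfiable, then $G_\Phi$ has no critical set by
Theorem~\ref{thm:formula}, and $M_\Phi$ is an L-space by
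Theorem~\ref{thm:even}. Suppose that $\Phi$ is satisfiable. Any two critical
sets share the vertex $b_0$, every edge has $r(e)=50$, and
Theorem~\ref{thm:formula} supplies sets $S$ and $W$ as in
Theorem~\ref{thm:detect}. So $M_\Phi$ is not an L-space.

The number of vertices of $G_\Phi$ is linear in the size of $\Phi$. The link
$L(G_\Phi)$ has a diagram with four crossings for each edge and two for each
leg, and all of its framings are integers of absolute value at most $N$. From
such a diagram one triangulates the link exterior and then the attached solid
tori in the standard way. The time needed is polynomial in the number of
crossings and the absolute values of the framings.
\end{proof}

\begin{cor}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm recognizes
L-spaces. Unless $\mathrm{NP}=\mathrm{coNP}$, L-spaces do not all have
certificates of polynomial size which can be checked in polynomial time. Both
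statements remain true for hyperbolic rational homology spheres.
\end{cor}

\begin{remark}
The problem is also coNP-hard for integer surgeries on alternating links whose
components are unknots. To see this, subdivide every edge of $G_\Phi$ into $50$
edges with $r=1$, and give the new vertices $n=0$ and no legs. The handle slide
in the proof of Lemma~\ref{lem:moves}, with the roles of vertex and edge
components exchanged, shows that the manifold does not change. Blowing down all
of the edge components then gives an alternating chainmail link
\cite[Section 2]{Ag}. Agol's theorem provides an explicit orthant of L-space
surgeries on each such link. By Theorem~\ref{thm:main}, the full set of L-space
surgeries has no efficiently decidable description unless
$\mathrm{P}=\mathrm{NP}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is a lower bound only, and we do not claim that
recognizing L-spaces lies in coNP. If the L-space conjecture holds for the
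manifolds $M_\Phi$, then it is NP-hard to decide whether a closed hyperbolic
3-manifold has a coorientable taut foliation, and NP-hard to decide whether its
fundamental group is left-orderable. We have not proved either of these
statements unconditionally.
\end{remark}

\end{document}
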